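\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\whit}{\mathcal{W}}
\newcommand{\JF}{\mathbf{j}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Whittaker--Fourier coefficients on $\GL_m$]{Whittaker--Fourier coefficients of cusp forms on $\GL_m$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

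\begin{abstract}
We give a short proof of the formula of Lapid and Mao for the Whittaker--Fourier coefficients of cusp forms on $\GL_m$
over a number field. We check it on vectors for which no regularization is needed.
No temperedness is assumed at any place.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $F$ with adele ring $\A$. Let $G=\GL_m$, let $N$ be the group of upper unitriangular matrices, and let
$\psi_N$ be any non-degenerate character of $N(F)\bs N(\A)$. Give this quotient volume one, and for a cusp form $\varphi$ put
\[
\whit^{\psi_N}(\varphi)=\int_{N(F)\bs N(\A)}\varphi(n)\psi_N(n)^{-1}\ dn.
\]
An irreducible cuspidal representation $\pi$ of $G(\A)$ is paired with its contragredient by
\[
(\varphi,\varphi^\vee)=\int_{G(F)\bs G(\A)^1}\varphi(g)\varphi^\vee(g)\ dg,
\]
where $G(\A)^1$ is the kernel of $\abs{\det}$. The problem is to compare $\whit^{\psi_N}$ with this pairing.

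Let $S$ be a finite set of places, including the archimedean ones, outside which $\pi$ and $\psi_N$ are unramified.
Write $\pi_S$ for the smooth vectors of $\pi$ fixed by $K^S=\prod_{v\notin S}G(\OO_v)$.
Lapid and Mao \cite[\S2]{LM} assign a value $(\varphi,\varphi^\vee)^{\psi_N}_{\pi_S}$ to the generally divergent integral
\begin{equation} \label{eq: integral}
\int_{N(F_S)}(\pi(n)\varphi,\varphi^\vee)\psi_N(n)^{-1}\ dn,\qquad\varphi\in\pi_S,\ \varphi^\vee\in\pi_S^\vee.
\end{equation}
It is a product of local forms, whose definition is recalled in \S\ref{sec: form}. They then define a constant $c_\pi^{\psi_N}$ by
\begin{equation} \label{eq: cpi}
\whit^{\psi_N}(\varphi)\whit^{\psi_N^{-1}}(\varphi^\vee)=
\frac{(\varphi,\varphi^\vee)^{\psi_N}_{\pi_S}}{c_\pi^{\psi_N}\vol(G(F)\bs G(\A)^1)}\
\lim_{s\to1}\frac{\Delta_G^S(s)}{L^S(s,\pi\otimes\pi^\vee)},
\end{equation}
where $\Delta_G^S(s)=\prod_{j=1}^m\zeta_F^S(s+j-1)$. We reprove the following result \cite[Theorem 4.1]{LM}.

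\begin{theorem} \label{thm: main}
Every irreducible cuspidal automorphic representation $\pi$ of $\GL_m(\A)$ satisfies $c_\pi^{\psi_N}=1$.
\end{theorem}

This is the first case of a conjecture made in \cite{LM} for all quasi-split groups. (See \cite{LMM} and \cite{Ge} for recent progress.)
Sakellaridis and Venkatesh obtained a similar result independently, with a local argument for tempered representations \cite[\S18]{SV}.

The proof in \cite{LM} has two parts. Rankin--Selberg theory expresses the Petersson pairing through the local pairings
$[W,W^\vee]=\int_{N\bs\mathcal P}W(p)W^\vee(p)\,dp$ of Whittaker functions, where $\mathcal P$ is the mirabolic subgroup.
A local identity \cite[Lemma 4.4]{LM} then evaluates the regularized integral by repeated Fourier inversion.
Three theorems prepare the ground for the inversion.
\begin{enumerate}
\item The pairing $[\cdot,\cdot]$ is invariant under the whole group \cite{Ber, Bar}.
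\item It is compatible, with the exact constant, with parabolic induction and the Jacquet integral \cite[Appendix A]{FLO}.
This reduces the identity to square-integrable representations. The reduction can be skipped at the finite places \cite[Remark 4.5]{LM},
but the archimedean argument depends on it.
\item The Kirillov model contains all smooth functions of compact support \cite{GK, Jac10}.
\end{enumerate}

We use none of the three. The constant is determined by a single pair of vectors.
In \cite{LM} the vectors are chosen so that their Whittaker functions are simple, and the representation is changed to make
\eqref{eq: integral} converge. We keep the representation and choose the vectors so that \eqref{eq: integral} converges.
Such vectors exist in every irreducible generic representation, tempered or not: take sections supported in the open Bruhat cell.
We never have to compute their Whittaker functions, because Fourier inversion holds at any point of continuity,
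and the Rankin--Selberg identity itself supplies the continuity through Sobolev's inequality.

The Fourier inversion, one column at a time, is that of \cite{LM} and \cite{SV}.
Sections supported in the open cell are a standard tool \cite{CS}, and our computation with them is a special case of one made
for $p$-adic fields in \cite[Proposition 2.8]{LM}. Sobolev's inequality is used as in the description of the smooth vectors of an induced
representation \cite{Pou}. Our contribution is the observation that these suffice.
Apart from Sobolev's inequality and Fourier inversion for integrable functions,
every result that we quote is also an ingredient of the definition of $c_\pi^{\psi_N}$ or of its computation in \cite{LM}.
From \cite{LM} itself we take only definitions.

The test vectors are constructed in \S\ref{sec: local}.
In \S\ref{sec: global} we evaluate \eqref{eq: integral} whenever it converges absolutely, and deduce the theorem.

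\section{Integrable matrix coefficients} \label{sec: local}

In this section $F$ is a local field of characteristic $0$, $G$ is a product of groups $\GL_k(F)$, $N$ is its upper unitriangular subgroup,
and $\psi_N$ is a non-degenerate unitary character of $N$.
Representations are smooth, and in the archimedean case Fr\'echet of moderate growth.
Let $\JF(\pi)$ be the quotient of $\pi$ by the span (the closed span, in the archimedean case) of the vectors $\pi(n)\xi-\psi_N(n)\xi$.
For contragredients we always replace $\psi_N$ by $\psi_N^{-1}$. Thus $\pi$ is generic when $\JF(\pi)\ne0$.

Call a pair $(\xi,\xi^\vee)\in\pi\times\pi^\vee$ \emph{integrable} if the integral
\[
I_\pi(\xi,\xi^\vee)=\int_N(\pi(n)\xi,\xi^\vee)_\pi\,\psi_N(n)^{-1}\ dn
\]
converges absolutely.

\subsection{Induced representations}
Let $P=MU$ be a standard parabolic subgroup and $\bar P$ its opposite. Put $N_M=N\cap M$ and choose Haar measures compatibly with $N=N_MU$.
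We write $\Ind\sigma$ for normalized induction from $\bar P$, and pair $\Ind\sigma$ with $\Ind\sigma^\vee$ by
\[
(f,f^\vee)_{\Ind\sigma}=\int_U(f(u),f^\vee(u))_\sigma\ du.
\]
(Left translation by a Weyl element converts this to the convention of \cite{LM}.)
The following facts about an irreducible generic representation $\pi$ are standard.
\begin{enumerate}[(a)]
\item \label{unique} The spaces $\JF(\pi)$ and $\JF(\pi^\vee)$ are one-dimensional \cite{GK, Sha}.
\item \label{sqr} If $\pi$ is essentially square-integrable then every pair is integrable, and $I_\pi$ factors through $\JF(\pi)\times\JF(\pi^\vee)$.
See \cite[Corollaire III.1.2 and Proposition II.4.5]{Wald} and \cite[Theorems 7.2.1 and 15.2.4]{Wall}.
\item \label{class} The representation $\pi$ is the full induced representation of its essentially tempered Langlands datum.
An irreducible essentially tempered representation is in turn fully induced from an essentially square-integrable one.
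See \cite[Theorem 9.7]{Zel}, \cite[Theorem 6.2]{Vog} and \cite{Jac77}.
\item \label{jacquet} For either induction in (\ref{class}), the Jacquet integral gives an isomorphism $J:\JF(\Ind\sigma)\to\JF(\sigma)$.
If $f$ is supported in $\bar PU$ then $J$ sends the class of $f$ to that of $\int_Uf(u)\psi_N(u)^{-1}\,du$.
The same holds for $\sigma^\vee$. See \cite[\S1]{CS} and \cite[Theorems 15.4.1 and 15.6.7]{Wall}.
\end{enumerate}

\subsection{Test vectors} \label{sec: form}
The local form $(\cdot,\cdot)_\pi^{\psi_N}$ of \cite[\S\S2.1 and 2.5]{LM} is defined as follows.
In the $p$-adic case
\begin{equation} \label{eq: padic}
(\xi,\xi^\vee)_\pi^{\psi_N}=\lim_{N'}\int_{N'}(\pi(n)\xi,\xi^\vee)_\pi\,\psi_N(n)^{-1}\ dn,
\end{equation}
the limit being over the directed set of compact open subgroups of $N$.
(The net is shown in \cite{LM} to be eventually constant. We need only its convergence, which is proved below.)
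In the archimedean case the form is $I_\pi$ when $\pi$ is essentially square-integrable.
It is then carried through the two inductions of (\ref{class}) by the rule
\begin{equation} \label{eq: arch}
(f,f^\vee)_{\Ind\sigma}^{\psi_N}=(Jf,Jf^\vee)_\sigma^{\psi_{N_M}},\qquad\psi_{N_M}=\psi_N|_{N_M}.
\end{equation}

\begin{lemma} \label{lem: test}
Let $\pi$ be irreducible and generic. Then $(\cdot,\cdot)_\pi^{\psi_N}$ is defined and factors through $\JF(\pi)\times\JF(\pi^\vee)$.
Moreover, there is an integrable pair $(\xi,\xi^\vee)$, with non-zero images in $\JF(\pi)$ and $\JF(\pi^\vee)$, such that
\[
(\xi,\xi^\vee)_\pi^{\psi_N}=I_\pi(\xi,\xi^\vee).
\]
\end{lemma}

\begin{proof}
We first find an integrable pair with non-zero images. For an essentially square-integrable representation there is one by (\ref{unique}) and (\ref{sqr}).
By (\ref{class}) it remains to pass from such a pair $(\eta,\eta^\vee)$ for $\sigma$ to one for $\Ind\sigma$.
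Take $h\in C_c^\infty(U)$ with $h\ge0$ and $\int_Uh=1$. Let $f$ and $f^\vee$ be the sections supported in $\bar PU$ such that
\[
f(u)=h(u)\psi_N(u)\eta,\qquad f^\vee(u)=h(u)\psi_N(u)^{-1}\eta^\vee,\qquad u\in U.
\]
By (\ref{jacquet}), $Jf$ and $Jf^\vee$ are the classes of $\eta$ and $\eta^\vee$, so $f$ and $f^\vee$ have non-zero images.
The value of their matrix coefficient at $nu$, for $n\in N_M$ and $u\in U$, is
\[
\int_U(f(u'nu),f^\vee(u'))_\sigma\ du'=\psi_N(u)\,(\sigma(n)\eta,\eta^\vee)_\sigma\int_Uh(n^{-1}u'nu)h(u')\ du'.
\]
For each $n$, the last integral is a non-negative function of $u$ with total mass one. Hence $(f,f^\vee)$ is integrable and
\begin{equation} \label{eq: sameI}
I_{\Ind\sigma}(f,f^\vee)=I_\sigma(\eta,\eta^\vee).
\end{equation}

Let $(\xi,\xi^\vee)$ be the resulting pair for $\pi$.
In the archimedean case the lemma follows on comparing \eqref{eq: sameI} with \eqref{eq: arch}.
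In the $p$-adic case, by (\ref{unique}), any vector of $\pi$ can be written as $a\xi+\sum_i(\pi(n_i)\xi_i-\psi_N(n_i)\xi_i)$ with $a\in\C$.
Any vector of $\pi^\vee$ has a similar expression, beginning with $a^\vee\xi^\vee$.
Once $N'$ contains the finitely many $n_i$ involved, the sums contribute nothing to the integral in \eqref{eq: padic}.
So the limit exists and equals $aa^\vee I_\pi(\xi,\xi^\vee)$.
\end{proof}

\section{The global formula} \label{sec: global}

\subsection{}
We return to the notation of the introduction.
A twist by a complex power of $\abs{\det}$ changes no term of \eqref{eq: cpi}, so we may assume that $\pi$ is trivial on the positive real scalars.
Then $\pi^\vee=\bar\pi$. We write $\sprod{\varphi}{\varphi'}=(\varphi,\overline{\varphi'})$ and $\whit=\whit^{\psi_N}$.

We have $\psi_N(n)=\prod_{j=1}^{m-1}\psi_j(n_{j,j+1})$, where the $\psi_j$ are characters of $F\bs\A$ with conductor $\OO_v$ at every $v\notin S$.
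Normalize the measure on $F_S$ by requiring that $\vol(F\bs\A)=1$ when $\vol(\OO_v)=1$ for all $v\notin S$. It is self-dual for each $\psi_j$.
The measure on $N(F_S)$ is $\prod_{i<j}dn_{i,j}$, as in \cite[\S3.1]{LM}.
The measure on $G(\A)^1$ cancels in \eqref{eq: cpi}. We fix it by taking $\abs{\det g}^{-m}\prod dg_{i,j}$ on $G(F_S)$, giving $K^S$ volume one,
and taking $dt/t$, $t=\abs{\det g}$, on $G(\A)/G(\A)^1$. Since $\GL_m$ has Tamagawa number one \cite[Ch.~III]{Weil},
\[
\vol(G(F)\bs G(\A)^1)=\res_{s=1}\Delta_G^S(s).
\]
The Euler product $L^S(s,\pi\otimes\pi^\vee)$ converges for $s>1$ and has a simple pole at $s=1$
(\cite[Theorem 5.3]{JS1}, \cite[Proposition 3.6]{JS2}), as \eqref{eq: cpi} presupposes. Let $\rho>0$ be its residue.
Theorem \ref{thm: main} now reads
\begin{equation} \label{eq: goal}
(\varphi,\overline{\varphi'})_{\pi_S}^{\psi_N}=\rho\,\whit(\varphi)\overline{\whit(\varphi')}.
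\end{equation}

\begin{proposition} \label{prop: convergent}
Let $\varphi,\varphi'\in\pi_S$ and suppose that $n\mapsto\sprod{\pi(n)\varphi}{\varphi'}$ is integrable on $N(F_S)$. Then
\[
\int_{N(F_S)}\sprod{\pi(n)\varphi}{\varphi'}\,\psi_N(n)^{-1}\ dn=\rho\,\whit(\varphi)\overline{\whit(\varphi')}.
\]
\end{proposition}

Before proving the proposition we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The functional $\whit$ on $\pi_S$ is continuous and non-zero (see for instance \eqref{eq: RS} below).
It therefore induces an isomorphism of the line $\otimes_{v\in S}\JF(\pi_v)$ with $\C$, and likewise for $\pi^\vee$.
By Lemma \ref{lem: test}, both sides of \eqref{eq: goal} are bilinear forms on the product of these two lines.
Let $\varphi$ and $\overline{\varphi'}$ be the tensor products over $v\in S$ of the vectors $\xi$ and $\xi^\vee$ of that lemma.
For this pair the right-hand side of \eqref{eq: goal} is non-zero, and the left-hand side is the absolutely convergent integral of
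Proposition \ref{prop: convergent}. The two forms agree on this pair, so they are equal.
\end{proof}

\subsection{The Rankin--Selberg integral}
Let $\epsilon_j$ be the row $(0,\dots,0,1)$ of length $j$. For $\varphi\in\pi_S$ put $W_\varphi(g)=\whit(\pi(g)\varphi)$, $g\in G(F_S)$.
Let $\Phi\in C_c^\infty(F_S^m)$ be non-negative, and let $\Phi_\A$ be its product with the characteristic function of $\prod_{v\notin S}\OO_v^m$.
For $s>1$ consider
\[
Z(s)=\int_{G(F)\bs G(\A)}\abs{\varphi(g)}^2\sum_{0\ne y\in F^m}\Phi_\A(yg)\abs{\det g}^s\ dg.
\]
We use its two basic properties (\cite[\S\S2 and 4]{JS1}; see \cite[\S2.3]{Cog} for smooth cusp forms):
\begin{gather}
Z(s)=L^S(s,\pi\otimes\pi^\vee)\int_{N(F_S)\bs G(F_S)}\abs{W_\varphi(g)}^2\Phi(\epsilon_mg)\abs{\det g}^s\ dg,\label{eq: unfold}\\
\lim_{s\to1^+}(s-1)Z(s)=\sprod\varphi\varphi\int_{F_S^m}\Phi(x)\ dx.\label{eq: residue}
\end{gather}
The first is the unfolding of the Fourier expansion of $\varphi$, followed by the unramified computation.
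No constant appears, since $K^S$ and $N(\A)\cap K^S$ have volume one.
The second comes from Poisson summation on the region $t=\abs{\det g}\le1$, which shows that $Z(s)$ differs by an entire function from
\[
\sprod\varphi\varphi\int_0^1\Big(t^{-1}\int_{F_S^m}\Phi(x)\,dx-\Phi(0)\Big)t^s\ \frac{dt}t.
\]

Let $s$ decrease to $1$ in the integral of \eqref{eq: unfold}. Monotone convergence applies where $\abs{\det g}\le1$,
and elsewhere the integrand is dominated by its value at $s=2$. We obtain
\begin{equation} \label{eq: RS}
\int_{N(F_S)\bs G(F_S)}\abs{W_\varphi(g)}^2\Phi(\epsilon_mg)\abs{\det g}\ dg=\rho^{-1}\sprod\varphi\varphi\int_{F_S^m}\Phi(x)\ dx.
\end{equation}
In particular $\varphi\mapsto W_\varphi$ is injective.
Proposition \ref{prop: convergent} is thus a case of the lemma below, applied to $R=F_S$, to $V=\{W_\varphi:\varphi\in\pi_S\}$,
and to the form $\sprod{W_\varphi}{W_{\varphi'}}=\rho^{-1}\sprod\varphi{\varphi'}$.

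\subsection{Fourier inversion}
Let $R$ be a finite product of local fields, and write $G=\GL_m(R)$ and $N=N(R)$.
As before, $\psi_N(n)=\prod\psi_j(n_{j,j+1})$ is non-degenerate, the measure on $R$ is self-dual for every $\psi_j$,
and the measures on $G$ and $N$ are derived from it.
A function on $G$ is called smooth if it is $C^\infty$ in the archimedean variables and right invariant under an open subgroup of the non-archimedean part of $G$.
We write $gW$ for the right translate $W(\cdot\,g)$.

\begin{lemma} \label{lem: inversion}
Let $V$ be a space of smooth functions on $G$ satisfying $W(ng)=\psi_N(n)W(g)$, stable under the right action of $G$ and of the Lie algebra of its
archimedean part. Let $\sprod\cdot\cdot$ be a Hermitian form on $V$ such that
\begin{equation} \label{eq: hyp}
\int_{N\bs G}\abs{W(g)}^2\Phi(\epsilon_mg)\abs{\det g}\ dg=\sprod WW\int_{R^m}\Phi(x)\ dx
\end{equation}
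for all $W\in V$ and all non-negative $\Phi\in C_c^\infty(R^m)$. Then for $W,W'\in V$ we have
\[
\int_N\sprod{nW}{W'}\,\psi_N(n)^{-1}\ dn=W(e)\overline{W'(e)}
\]
whenever the integral converges absolutely.
\end{lemma}

\begin{proof}
Embed $\GL_j(R)$ in the upper left corner of $G$. Let $N_j$ be its upper unitriangular subgroup and $B_j$ its \emph{lower} triangular subgroup.
For $0\le j\le m$ put
\[
[W,W']_j=\int_{B_j}W(b)\overline{W'(b)}\ d_jb,\qquad d_jb=\prod_{k\le j}\abs{b_{k,k}}^{k-m}\prod_{l\le k\le j}db_{k,l},
\]
and $\norm W_j^2=[W,W]_j\in[0,\infty]$. Note that $[W,W']_0=W(e)\overline{W'(e)}$.

For $x$ in the set $X_j=R^{j-1}\times R^*$, which has full measure in $R^j$, let $r_j(x)\in B_j$ be the identity matrix of size $j$ with its last row replaced by $x$.
An element of $B_j$ with last row $x$ and upper left block $b'\in B_{j-1}$ equals $b'r_j(x)$. Hence
\begin{equation} \label{eq: fubini}
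[W,W']_j=\int_{X_j}D_j(x;W,W')\ dx,\qquad D_j(x;W,W')=\abs{x_j}^{j-m}[r_j(x)W,r_j(x)W']_{j-1},
\end{equation}
provided that $W=W'$ or that $\norm W_j$ and $\norm{W'}_j$ are finite.

The set $NB_m$ has full measure in $G$. The $i$-th row of $nb$ is $b_i+\sum_{k>i}n_{i,k}b_k$, where $b_k$ is the $k$-th row of $b$.
So the Jacobian of $(n,b)\mapsto nb$ is $\prod_i\prod_{k>i}\abs{b_{k,k}}$, and $\abs{\det g}dg=dn\,d_mb$. Thus \eqref{eq: hyp} says that
\begin{equation} \label{eq: top}
\int_{X_m}D_m(x;W,W)\Phi(x)\ dx=\sprod WW\int_{R^m}\Phi(x)\ dx.
\end{equation}

We claim that for $1\le j\le m$ and all $W,W'\in V$,
\begin{equation} \label{eq: claim}
\norm W_{j-1}<\infty\quad\text{and}\quad D_j(\cdot\,;W,W')\text{ is continuous at }\epsilon_j.
\end{equation}
We argue by descending induction on $j$. For every $W\in V$ the function $D_j(\cdot\,;W,W)$ is locally integrable.
This follows from \eqref{eq: top} if $j=m$, and from \eqref{eq: fubini} and the induction hypothesis if $j<m$.
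Given $W$, choose a compact neighborhood $\Omega=\Omega_\infty\times\Omega_{\rm fin}$ of $\epsilon_j$ in $X_j$
such that $\Omega_\infty$ is a ball and $r_j(\Omega_{\rm fin})$ fixes $W$.
By the chain rule, each partial derivative of $x\mapsto W(br_j(x))$ in the archimedean variables is a linear combination of Lie derivatives of $W$,
evaluated at $br_j(x)$. The coefficients are smooth in $x$ and independent of $b$.
Sobolev's inequality on $\Omega_\infty$ therefore provides $W_1,\dots,W_k\in V$ such that
\[
\sup_{x\in\Omega}\abs{W(br_j(x))}^2\le\sum_{i=1}^k\int_\Omega\abs{W_i(br_j(x))}^2\ dx,\qquad b\in B_{j-1}.
\]
The right-hand side is integrable over $B_{j-1}$, because each $D_j(\cdot\,;W_i,W_i)$ is integrable over $\Omega$.
Taking $x=\epsilon_j$ gives $\norm W_{j-1}<\infty$.
The majorants for $W$ and $W'$ together give the continuity, by dominated convergence. This proves \eqref{eq: claim}.

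Now let $\Phi$ in \eqref{eq: top} have integral one and support shrinking to $\epsilon_m$.
By \eqref{eq: claim} we get $\norm W_{m-1}^2=\sprod WW$, and by polarization
\begin{equation} \label{eq: start}
\sprod W{W'}=[W,W']_{m-1}.
\end{equation}
The lemma therefore asserts that $I_{m-1}=I_0$, where
\[
I_j=\int_{N_{j+1}}[nW,W']_j\,\psi_N(n)^{-1}\ dn.
\]
It suffices to show, for $1\le j\le m-1$, that if $I_j$ converges absolutely then so does $I_{j-1}$, and $I_j=I_{j-1}$.

Write $n\in N_{j+1}$ as $u(c)n'$, where $n'\in N_j$, $c\in R^j$ is a column, and
$u(c)=\left(\begin{smallmatrix}1_j&c\\0&1\end{smallmatrix}\right)$.
Then $dn=dc\,dn'$ and $\psi_N(n)=\psi_j(\epsilon_jc)\psi_N(n')$.
If $b\in B_j$ has last row $x$ then $bu(c)=u(bc)b$, so $W(bu(c)n')=\psi_j(xc)W(bn')$. By \eqref{eq: fubini},
\[
[u(c)n'W,W']_j=\int_{R^j}D_j(x;n'W,W')\,\psi_j(xc)\ dx.
\]
As a function of $c$, this is the Fourier transform of the integrable function $D_j(\cdot\,;n'W,W')$.
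Since $I_j$ converges absolutely, the transform is itself integrable for almost all $n'$.
For such $n'$ the inversion formula holds almost everywhere, and hence at every point where $D_j(\cdot\,;n'W,W')$ is continuous.
By \eqref{eq: claim} it holds at $\epsilon_j$:
\[
\int_{R^j}[u(c)n'W,W']_j\,\psi_j(\epsilon_jc)^{-1}\ dc=D_j(\epsilon_j;n'W,W')=[n'W,W']_{j-1}.
\]
Multiply by $\psi_N(n')^{-1}$ and integrate over $N_j$. By Fubini's theorem $I_{j-1}$ converges absolutely and equals $I_j$.
\end{proof}

This completes the proof of Proposition \ref{prop: convergent}, and with it that of Theorem \ref{thm: main}.

\begin{remark}
The form $[\cdot,\cdot]_{m-1}$ is the mirabolic pairing of the introduction, so for $\pi_S$ its invariance is a by-product of \eqref{eq: start}.
Conversely, let $V$ be the Whittaker model of any irreducible unitary generic representation over a local field of characteristic $0$.
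If one grants the convergence and invariance of $[\cdot,\cdot]_{m-1}$ \cite{JS1, Ber, Bar}, then $D_m(\cdot\,;W,W)$ is constant,
so \eqref{eq: hyp} holds for this form. Lemmas \ref{lem: test} and \ref{lem: inversion} then give the local identity \cite[Lemma 4.4]{LM} as well,
still without the second and third theorems listed in the introduction.
\end{remark}

\end{document}
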